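\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ol}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fV}{\mathfrak{V}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Soluble groups and invariable generation]{Finitely generated soluble groups with no finite invariable generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $S$ of a group $G$ invariably generates $G$ if it generates $G$ however its elements are replaced by conjugates. Kantor, Lubotzky and Shalev asked whether every finitely generated soluble group has a finite subset with this property. The profinite version of their question is known to have a positive answer. We show that the question itself has a negative answer: a free soluble group of finite rank at least $2$ is invariably generated by a finite set if and only if its derived length is at most $2$. More generally, if $F$ is free of finite rank at least $2$ and $F/N$ is soluble or residually finite, then $F/N''$ is invariably generated by a finite set if and only if $F/N$ is finite. We also settle the question for all products of nilpotent varieties, and show that in soluble groups the property can be lost on passing to a subgroup of index $2$.
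\end{abstract}
\maketitle

\section{Introduction}
A subset $S$ of a group $G$ \emph{invariably generates} $G$ if $G=\langle s^{g(s)} : s\in S\rangle$ for every function $g:S\rightarrow G$. The term is due to Dixon \cite{dixon}. As in \cite{KLS}, we call $G$ \emph{finitely invariably generated}, or \emph{FIG}, if some finite subset invariably generates it.

Finite groups are FIG by a theorem of Jordan, and Wiegold \cite{W} showed that every soluble group is invariably generated by the set of all its elements. Kantor, Lubotzky and Shalev \cite{KLS} proved that a finitely generated linear group is FIG precisely when it is virtually soluble. They also observed that finitely generated metabelian groups are FIG, and they asked whether this is true of all finitely generated soluble groups. Detomi and Lucchini \cite{DL} answered the profinite form of the question positively: the free soluble profinite group of rank $d$ and derived length $l$ is topologically invariably generated by $l(d-1)+1$ elements. Later, Minasyan \cite{M} and Goffer and Lazarovich \cite{GL} constructed finitely generated groups which are invariably generated but not FIG. Their examples come from small cancellation theory, and as far as we know the soluble case has remained open.

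In this paper we answer the question in the negative. Each finite quotient of a free soluble group is invariably generated by boundedly many elements, but we show that no finite set serves for all of these quotients at once. Write $\fA$ for the variety of abelian groups, and $\fA_p$ for the variety of elementary abelian $p$-groups. In a product of varieties, the left-hand factor refers to the normal subgroup.

\begin{thm}\label{main}
Let $F$ be a free group of finite rank $d\geq 2$, and let $N$ be a normal subgroup of $F$ such that $F/N$ has arbitrarily large finite quotients. Then $G:=F/N''$ is not FIG. More precisely, let $p$ and $q$ be distinct primes, and let $E=\FF_p(\omega)$, where $\omega$ is a primitive $q$-th root of unity. Then for each finite subset $S$ of $G$, there is a factor group $\ol{G}$ of $G$ such that
\begin{enumerate}[(i)]
\item $\ol{G}=V\rtimes H$, where $V=E^n$ for some $n\geq 1$, and $H\le \langle\omega\rangle\wr\Sym(n)$ is irreducible over $\FF_p$;
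\item the image of $N$ in $\ol{G}$ lies in $\fA_p\fA_q$; and
\item the image of every element of $S$ is conjugate to an element of $H$.
\end{enumerate}
\end{thm}

Taking $d=2$ and $N=F'$ gives a $2$-generated counterexample of derived length $3$. Both numbers are as small as possible.

\begin{cor}\label{free}
Let $F$ be a free group of finite rank $d\geq 2$, and suppose that $F/N$ is soluble or residually finite. Then $F/N''$ is FIG if and only if $F/N$ is finite. In particular, the free soluble group of rank $d$ and derived length $l$ is FIG if and only if $l\le 2$.
\end{cor}

The last assertion extends to all products of nilpotent varieties. This needs a second construction, because here the failure cannot always be seen in finite quotients.

\begin{thm}\label{varieties}
Let $\fV=\fV_1\fV_2\cdots\fV_k$ be a product of non-trivial nilpotent varieties, and let $d\geq 2$ be an integer. The free group of rank $d$ in $\fV$ is FIG if and only if $\fV_i$ has finite exponent for every $i\geq 3$.
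\end{thm}

Kantor, Lubotzky and Shalev also asked whether subgroups of finite index in FIG groups are FIG. Counterexamples were given in \cite{GL,M}. We show that there are soluble ones.

\begin{thm}\label{index}
There is a residually finite soluble FIG group with a subgroup of index $2$ which is not FIG.
\end{thm}

Our starting point is the work of Lucchini and Tracey \cite{LT} on the Chebotarev invariant. They show that if very many random elements are needed to invariably generate a finite group, then the cause is an affine quotient $V\rtimes H$ in which $H$ is a subgroup of a wreath product of a one-dimensional semilinear group, and few elements of $H$ fix a non-zero vector. Behind this lies a count from the theory of crowns \cite{DL0,AL}: requiring an element with linear part $h$ to have a fixed point imposes at most $\dim C_V(h)$ linear conditions on a cocycle. We use the same count to construct quotients of this shape, in which a given finite set imposes too few conditions. Elements with large fixed spaces are dealt with by spacing out the support of the cocycle, a device familiar from the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN}.

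Section \ref{affine} collects the facts we need about invariable generation and affine actions. In Section \ref{monomial} we construct irreducible monomial groups with some prescribed entries. Theorem \ref{main} and Corollary \ref{free} are proved in Section \ref{proofmain}, and Theorems \ref{varieties} and \ref{index} in Section \ref{proofrest}.

\section{Invariable generation and affine actions}\label{affine}
A subset $S$ fails to invariably generate $G$ exactly when some proper subgroup contains a conjugate of each element of $S$. Equivalently, $G$ has a transitive action on at least two points in which every element of $S$ fixes a point. Note also that quotients of FIG groups are FIG.

We first record the positive results that we need. They are essentially contained in \cite{KLS}, but the proofs are short.

\begin{lemma}\label{extension}
Let $A$ be a nilpotent normal subgroup of $G$, and suppose that $A$ is the normal closure of a subset $T$. If the image of $S\subseteq G$ invariably generates $G/A$, then $S\cup T$ invariably generates $G$.
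\end{lemma}
\begin{proof}
Let $L\le G$ contain a conjugate of each element of $S\cup T$. Then $G=AL$, so $L$ contains an $A$-conjugate of each element of $T$. The subgroup $(L\cap A)A'$ therefore contains $T$. It is normalised by $L$ and by $A$, so it equals $A$. Since $A$ is nilpotent, $L\cap A=A$, and hence $L=G$.
\end{proof}

\begin{prop}\label{positive}
Let $G$ be a finitely generated group with a nilpotent normal subgroup $A$ such that $G/A$ is polycyclic-by-finite. Then $G$ is FIG.
\end{prop}
\begin{proof}
The group $G/A$ has a finite series of normal subgroups in which the top factor is finite and the other factors are finitely generated abelian. So $G/A$ is FIG, by Jordan's theorem and repeated use of Lemma \ref{extension}. Since $G/A$ is finitely presented, $A$ is the normal closure of a finite set, and Lemma \ref{extension} applies once more.
\end{proof}

Bieri and Strebel \cite{BS} proved that every metabelian quotient of a finitely presented soluble group is finitely presented. With the two results above, applied to $G/G''$ and to $A=G''$, this shows that a finitely presented soluble group $G$ of derived length at most $3$ is FIG. We do not know whether all finitely presented soluble groups are FIG.

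We now turn to affine actions. We write these on the left, as $g*u$, and keep $gu$ for the action of the linear part of $g$.

\begin{lemma}\label{transitive}
Let $G$ act by affine maps on an $\FF_p$-space $V$, and suppose that the group $H$ of linear parts is irreducible.
\begin{enumerate}[(i)]
\item If some element of $G$ acts as a non-trivial translation, then $G$ induces the group $V\rtimes H$ on $V$. In particular, $G$ is transitive.
\item Suppose that $V$ is finite, and that a normal subgroup $J$ of $G$ induces a $q$-group on $V$, for a prime $q\neq p$. If the linear action of $J$ is non-trivial, then $G$ fixes a point of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The translations induced by $G$ form an $H$-submodule of $V$, which gives (i). In (ii), $J$ fixes a point because $q$ does not divide $|V|$. The difference of two such points lies in $C_V(J)$, which is a proper submodule and hence zero. So the fixed point of $J$ is unique, and $G$ fixes it.
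\end{proof}

\section{Irreducible monomial groups with prescribed entries}\label{monomial}
Throughout this section $p$, $q$, $\omega$ and $E$ are as in Theorem \ref{main}, and $F$ is free with basis $a_1,\ldots,a_d$, where $d\geq 2$. Let $K$ be the group of maps $z\mapsto \alpha z+\beta$ of $E$, with $\alpha\in\langle\omega\rangle$ and $\beta\in E$. We call $\alpha$ the \emph{multiplier} of such a map. Then $K\in\fA_p\fA_q$, and the only elements of $K$ without a fixed point are the non-trivial translations.

Let $X=F/J$ be a finite quotient of order $n>1$. Its Cayley graph has an edge $(x,i)$ from $x$ to $a_ix$, for each $x\in X$ and $1\le i\le d$. Loops and multiple edges are allowed, so there are $dn$ edges. A \emph{labelling} assigns an element $\rho_e\in K$ to each edge $e$. It defines an affine action of $F$ on the space $V=E^X$ of functions $X\rightarrow E$, by
$$(a_i*u)(a_ix)=\rho_{(x,i)}(u(x)).$$
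For $g\in F$ and $x\in X$, reading the word $g$ from right to left traces a path from $x$ to $gx$. Let $\rho(g,x)$ be the composite of the labels along this path, where a label is inverted if its edge is crossed backwards. Then
\begin{equation}\label{action}
(g*u)(gx)=\rho(g,x)(u(x))\quad\text{and}\quad \rho(gh,x)=\rho(g,hx)\rho(h,x).
\end{equation}
In particular, $J$ acts coordinatewise, as a subgroup of $K^n$. The linear action of $F$ depends only on the multipliers $\mu_e$ of the labels, and it induces a subgroup of $\langle\omega\rangle\wr\Sym(n)$.

Suppose that $g\in F$ has order $o$ in $X$. Choose a point $x$ in each of the $n/o$ orbits of $\langle g\rangle$ on $X$. We call the closed paths traced by $g^o$ from these points the \emph{$g$-circuits}, and we call $\rho(g^o,x)$ the \emph{label} of the circuit.

\begin{lemma}\label{circuits}
An element $g\in F$ fixes a point of $V$ if and only if no $g$-circuit is labelled by a non-trivial translation.
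\end{lemma}
\begin{proof}
By (\ref{action}), $g$ fixes $u$ if and only if $u(gx)=\rho(g,x)(u(x))$ for all $x$. On the orbit of a chosen point $x$, these equations determine $u$ from $u(x)$, and they are consistent exactly when $\rho(g^o,x)$ fixes $u(x)$.
\end{proof}

The same argument shows that $\dim_E C_V(g)$ is the number of $g$-circuits whose label has multiplier $1$.

For $x\in X$ and $g\in J$, let $\chi_x(g)$ be the multiplier of $\rho(g,x)$. Then $\chi_x\in\Hom(J,\langle\omega\rangle)$, and (\ref{action}) gives $\ker\chi_{hx}=h(\ker\chi_x)h^{-1}$ for $h\in F$.

\begin{lemma}\label{kernels}
If the subgroups $\ker\chi_x$, $x\in X$, are pairwise distinct, then $V$ is an irreducible $\FF_pF$-module on which $J$ acts non-trivially.
\end{lemma}
\begin{proof}
The kernels are conjugate and $n>1$, so each $\chi_x$ is non-trivial. Since $E=\FF_p(\omega)$, each coordinate line is an irreducible $\FF_pJ$-module. These modules have different kernels, so every $\FF_pJ$-submodule of $V$ is a sum of coordinate lines. Finally, $F$ permutes the coordinate lines transitively.
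\end{proof}

The main result of this section says that irreducibility can be arranged even when many of the multipliers have been chosen in advance.

\begin{prop}\label{irreducible}
Suppose that $n\geq 32$, and that the multipliers $\mu_e\in\langle\omega\rangle$ are prescribed on at most $n/4$ edges. Then the remaining multipliers can be chosen so that $V$ is an irreducible $\FF_pF$-module on which $J$ acts non-trivially.
\end{prop}
\begin{proof}
By Lemma \ref{kernels}, it is enough to ensure that no $h\in F\setminus J$ normalises $\ker\chi_1$. The map $(\mu_e)\mapsto\chi_1$ is a homomorphism from $\langle\omega\rangle^{dn}$ to $\Hom(J,\langle\omega\rangle)$. It is surjective, because the $(d-1)n+1$ edges outside a spanning tree correspond to a free basis of $J$. Its fibres therefore have size $q^{n-1}$.

Fix $h\in F\setminus J$, of order $o$ in $X$. The subgroup $\langle J,h\rangle$ has index at most $n/2$ in $F$, so its rank $r$ is at most $(d-1)n/2+1$. Multiplying its generators by powers of $h$, we can write $\langle J,h\rangle=\langle h,g_1,\ldots,g_r\rangle$ with each $g_j$ in $J$. The subgroup generated by $h^o$ and the $\langle h\rangle$-conjugates of the $g_j$ is contained in $J$. It is normal in $\langle J,h\rangle$, of index at most $o$, so it equals $J$.

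Now suppose that $\chi\in\Hom(J,\langle\omega\rangle)$ and that $h$ normalises $\ker\chi$. Then there is an integer $a$, with $1\le a<q$, such that $\chi(hgh^{-1})=\chi(g)^a$ for all $g\in J$. So $\chi$ is determined by $a$ and its values on $h^o,g_1,\ldots,g_r$. Hence there are at most $q^{r+2}$ such $\chi$.

Only the coset $hJ$ matters here. Thus the number of choices of $(\mu_e)$ that we must avoid is at most
$$n\cdot q^{(d-1)n/2+3}\cdot q^{n-1}=nq^{(d+1)n/2+2}.$$
At least $q^{dn-n/4}$ choices take the prescribed values. Since $d\geq 2$ and $n\geq 32$, the ratio of the second number to the first is at least $2^{n/4-2}/n>1$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}
We keep the notation of Section \ref{monomial}.

\begin{proof}[Proof of Theorem \ref{main}]
Lift $S$ to a finite subset of $F$, which we may assume to be non-empty and which we also call $S$. Let $S_1$ be the set of those $s\in S$ whose orders in the finite quotients of $F/N$ are bounded, and let $S_2=S\setminus S_1$. There is an integer $\ell$ such that, for every finite quotient $X$ of $F/N$ and every $s\in S_1$, each $s$-circuit has length at most $\ell$. Call two edges \emph{close} if they are equal or lie on a common closed path of length at most $\ell$. The Cayley graph has valency $2d$, so each edge is close to at most $c$ edges, for some $c\geq 1$ depending only on $d$ and $\ell$.

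By intersecting finitely many normal subgroups of finite index, we obtain a finite quotient $X=F/J$, with $N\le J$, such that
$$n:=|X|\geq\max\{32,24c\},$$
and such that each element of $S_2$ has order at least $8c|S|$ in $X$. The total number of $s$-circuits with $s\in S_2$ is then at most $n/(8c)$.

We first choose the multipliers. Fix a spanning tree, and set $r:=\lfloor n/(4c)\rfloor$. More than $n$ edges lie outside the tree. So we can choose among them, one at a time, edges $e_1,\ldots,e_r$ of which no two are close. Set $\mu_{e_j}=\omega$ for each $j$, and set $\mu_e=1$ for every other edge $e$ which is close to some $e_j$. This prescribes at most $rc\le n/4$ values. Choose the others by Proposition \ref{irreducible}. The group $H$ of linear parts is now fixed, and it is irreducible.

Next, for $\beta=(\beta_1,\ldots,\beta_r)\in E^r$, consider the labelling given by
$$\rho_{e_j}(z)=\omega z+\beta_j\quad(1\le j\le r),\qquad \rho_e(z)=\mu_e z\quad\text{for all other edges }e.$$
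We claim that each $s\in S_1$ fixes a point of $V$, whatever the value of $\beta$. If an $s$-circuit contains none of the $e_j$, then its label fixes $0$. If it contains $e_j$, then all of its edges are close to $e_j$, so its label is a power of $\rho_{e_j}$. Since $\omega\neq 1$, the map $\rho_{e_j}$ has a fixed point. The claim follows from Lemma \ref{circuits}.

Now let $s\in S_2$. The label of an $s$-circuit has the form $z\mapsto\alpha z+\lambda(\beta)$, where $\alpha$ does not depend on $\beta$, and $\lambda$ is an $E$-linear form. By Lemma \ref{circuits}, $s$ fixes a point if $\lambda(\beta)=0$ for each of the $\dim_EC_V(s)$ circuits with $\alpha=1$. Hence there is a subspace $Y$ of $E^r$, with
$$\dim_E Y\geq r-\sum_{s\in S_2}\dim_EC_V(s)\geq r-\frac{n}{8c}\geq \frac{n}{8c}-1\geq 2,$$
such that every element of $S$ fixes a point of $V$ whenever $\beta\in Y$.

On the other hand, suppose that the whole of $F$ fixes a point $u\in V$. Then $u(a_ix)=\rho_{(x,i)}(u(x))$ for every edge $(x,i)$. The equations for the edges of the tree do not involve $\beta$, and they determine $u$ as a linear function of $u(1)$. The equations for $e_1,\ldots,e_r$ then determine $\beta$ as a linear function of $u(1)$. So the vectors $\beta$ for which $F$ fixes a point lie in a subspace of dimension at most $1$. We may therefore choose $\beta\in Y$ so that $F$ fixes no point of $V$.

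With this choice, some element of $J$ acts as a non-trivial translation. Otherwise the group induced by $J$ would be isomorphic to its group of linear parts, which is a non-trivial $q$-group, and Lemma \ref{transitive}(ii) would give a point fixed by $F$. By Lemma \ref{transitive}(i), $F$ induces the group $\ol{G}:=V\rtimes H$ on $V$.

Since $N\le J$, the image of $N$ in $\ol{G}$ lies in $K^n$. This proves (ii), and shows that $\ol{G}$ is a factor group of $F/N''$. Part (i) holds by construction. Part (iii) holds because the point stabilisers in $\ol{G}$ are the conjugates of $H$. As $H\neq\ol{G}$, the set $S$ does not invariably generate $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
If $F/N$ is finite, then $F/N'$ is finitely generated and abelian-by-finite, so $F/N''$ is FIG by Proposition \ref{positive}. Suppose that $Q:=F/N$ is infinite. By Theorem \ref{main}, we need only show that $Q$ has arbitrarily large finite quotients. This is clear if $Q$ is residually finite. If $Q$ is soluble, take the least $i$ for which $Q/Q^{(i)}$ is infinite. This quotient is finitely generated and abelian-by-finite, and so it is residually finite.

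For the last assertion, take $N=F^{(l-2)}$ when $l\geq 2$. The case $l=1$ is trivial.
\end{proof}

\section{The proofs of Theorems \ref{varieties} and \ref{index}}\label{proofrest}
From now on $F$ is free with basis $b,t$, and $b_i:=t^ibt^{-i}$ for $i\in\ZZ$. The $b_i$ freely generate the normal closure of $b$, and each element of $F$ is uniquely of the form $wt^k$, where $w$ is a word in the $b_i$. We write $\epsilon_i$ for the exponent sum of $b_i$ in $w$. For $R\geq 1$, set
$$F(R):=\{wt^k : w\in\langle b_{-R},\ldots,b_R\rangle,\ |k|\le R\}.$$
Every finite subset of $F$ lies in some $F(R)$. For a prime $q$, let $W_q=C_q\wr\ZZ$ be the quotient of $F$ by the relations $b^q=[b_i,b_j]=1$.

Theorem \ref{varieties} requires a substitute for Theorem \ref{main} when $p=q$. Finite quotients are of no use here. Indeed, a finite group in $\fA_p\fA_p\fA$ has nilpotent derived subgroup, so by Lemma \ref{extension} the set $\{b,t,[b,t]\}$ invariably generates every finite quotient of $F$ in this variety. We use an infinite irreducible module instead, in the spirit of P.~Hall \cite{H}. It is the standard representation of the affine group of a local field.

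\begin{prop}\label{equal}
Let $p$ be a prime and let $R\geq 1$. Then $F$ has a transitive action on an infinite set, in which it induces a group in $\fA_p\fA_p\fA$, and in which every element of $F(R)$ fixes a point.
\end{prop}
\begin{proof}
For $j\in\ZZ$, let $D_j:=y^j\FF_p[[y]]\subseteq\FF_p((y))$, and let $\phi_j:\FF_p((y))\rightarrow\FF_p$ be the indicator function of $D_j$. Let $V$ be the space of functions $\FF_p((y))\rightarrow\FF_p$ which, for some $j\geq 1$, vanish outside $D_{-j}$ and are constant on the cosets of $D_j$. We make $V$ into a $W_p$-module by setting
$$(bf)(z)=f(z-1),\qquad (tf)(z)=f(y^{-1}z).$$
Then $(b_if)(z)=f(z-y^i)$ and $t\phi_j=\phi_{j+1}$. Also, $b_i\phi_j=\phi_j$ whenever $i\geq j$.

This module is irreducible. To see this, take $f\neq 0$ and choose $j$ as in the definition of $V$. The finite $p$-subgroup $\langle b_{-j},\ldots,b_{j-1}\rangle$ of $W_p$ acts regularly on $D_{-j}/D_j$. The module that $f$ generates under this subgroup contains a non-zero fixed vector, and so it contains $\phi_{-j}$. The images of $\phi_{-j}$ under $W_p$ include the indicator function of every coset of every $D_i$, and these span $V$.

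Set $m:=R!$ and $v:=(1-t^{-m})\phi_{-2R}$. Define an affine action of $F$ on $V$ by $t*f=tf$ and $b*f=bf+v$, so that
$$b_i*f=b_if+t^iv.$$
The induced group is a subgroup of $V\rtimes W_p$, and hence it lies in $\fA_p\fA_p\fA$. Let $U$ be the span of the $\phi_j$ with $j\le -R$. Then $t^{-1}U\subseteq U$, and $t^iv\in U$ for all $i\le R$. Moreover, the linear action of $b_i$ on $U$ is trivial for $|i|\le R$.

Take $i<-2R-m$. Then $b_0b_i*0=t^iv+v$ and $b_ib_0*0=b_iv+t^iv$. These are different, since $v$ is non-zero and supported in $D_{-2R-m}$, while $b_iv$ is supported in a different coset of this subgroup. So $[b_0,b_i]$ acts as a non-trivial translation, and the action is transitive by Lemma \ref{transitive}(i).

Now let $s=wt^k\in F(R)$, and suppose first that $k=0$. Let $\kappa_i(z)$ be the coefficient of $y^i$ in $z$, and form the pointwise products in
$$f:=\sum_{|i|\le R}\kappa_i\cdot (t^iv)\in V.$$
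For $|j|\le R$, translation by $y^j$ fixes each $t^iv$ in this sum, fixes $\kappa_i$ for $i\neq j$, and replaces $\kappa_j$ by $\kappa_j-1$. Hence $b_jf=f-t^jv$, that is, $b_j*f=f$. So $s$ fixes $f$.

Finally, suppose that $k\neq 0$. For $|i|\le R$, the element $b_i$ acts on $U$ as translation by $t^iv$. Thus, for all $f\in U$,
$$w*f=f+(1-t^{-m})f_0,\quad\text{where } f_0:=\sum_{|i|\le R}\epsilon_it^i\phi_{-2R}\in U.$$
Since $k$ divides $m$, the quotient $(1-t^{-m})/(t^{-k}-1)$ is a polynomial in $t^{-1}$, for either sign of $k$. So there is $f\in U$ with $(t^{-k}-1)f=(1-t^{-m})f_0$. Then $s*(t^{-k}f)=w*f=t^{-k}f$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{varieties}]
Let $G$ be the free group of rank $d$ in $\fV$. Suppose that $\fV_i$ has finite exponent for all $i\geq 3$. A finitely generated soluble group of finite exponent is finite. So $G$ has a nilpotent normal subgroup whose quotient is finitely generated and nilpotent-by-finite, and $G$ is FIG by Proposition \ref{positive}.

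Otherwise $\fV_i\supseteq\fA$ for some $i\geq 3$. There are primes $p$ and $q$ with $\fV_1\supseteq\fA_p$ and $\fV_2\supseteq\fA_q$. Hence $G$ maps onto the free group of rank $2$ in $\fA_p\fA_q\fA$. If $p\neq q$, this group is not FIG by Theorem \ref{main}, applied with $N=F'$. If $p=q$, it is not FIG by Proposition \ref{equal}.
\end{proof}

For Theorem \ref{index} we need an explicit family of labellings with an extra symmetry. Take $p=2$ and $q=3$, so that $E=\FF_4$. For $m\geq 1$, let $X=\ZZ/3m\ZZ$ be the quotient of $F$ in which $b\mapsto 0$ and $t\mapsto 1$. Label the $b$-loops at $0$ and at $m$ by
$$\sigma(z)=\omega z+\omega+1\quad\text{and}\quad\rho(z)=\omega z$$
respectively, and label all other edges by the identity. Both $\sigma$ and $\rho$ have order $3$, and their fixed points are $1$ and $0$. Write $V_m$ for $E^X$ with the resulting action. Thus $(t*u)(x)=u(x-1)$, while $b_i$ acts as $\sigma$ on coordinate $i$, as $\rho$ on coordinate $i+m$, and trivially on the others. The linear action factors through $W_3$.

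\begin{lemma}\label{explicit}
Let $m$ and $R$ be positive integers.
\begin{enumerate}[(i)]
\item $V_m$ is an irreducible $\FF_2W_3$-module, and $[b_0,b_m]$ acts on it as a non-trivial translation. In particular, $F$ is transitive on $V_m$.
\item If $m>2R$ and $w\in\langle b_{-R},\ldots,b_R\rangle$, then $w$ acts as $\sigma^{\epsilon_i}$ on coordinate $i$ and as $\rho^{\epsilon_i}$ on coordinate $i+m$, for $|i|\le R$. It acts trivially on all other coordinates.
\item If $m>2R$ and $R!$ divides $m$, then every element of $F(R)$ fixes a point of $V_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\chi_x(b_i)\neq 1$ exactly when $i$ is congruent to $x$ or $x-m$ modulo $3m$. The pairs $\{x,x-m\}$ are distinct for distinct $x\in X$, so Lemma \ref{kernels} gives irreducibility. On coordinate $m$, the elements $b_0$ and $b_m$ act as $\rho$ and $\sigma$, which do not commute. Together with Lemma \ref{transitive}(i), this proves (i). Part (ii) holds because the intervals $[-R,R]$ and $[m-R,m+R]$ have length less than $m$ and are disjoint modulo $3m$.

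For (iii), let $s=wt^k\in F(R)$. If $k=0$, then the result follows from (ii). Otherwise $k$ divides $m$, and the orbits of $s$ on $X$ are the residue classes modulo $k$. Fix one such class $C$, and let $\epsilon$ be the sum of the $\epsilon_i$ with $|i|\le R$ and $i\in C$. Up to conjugacy in $K$, the label of the corresponding circuit is obtained by composing the maps that $w$ induces on the coordinates in $C$, in the order in which they are visited. Moving in steps of $k$, we go round $\ZZ/3m\ZZ$ exactly once. The interval $[-R,R]$ contributes $\sigma^{\epsilon}$. Since $C+m=C$, the interval $[m-R,m+R]$ contributes $\rho^{\epsilon}$. So the label is conjugate to $\rho^{\epsilon}\sigma^{\epsilon}$. This is the identity if $3$ divides $\epsilon$, and otherwise its multiplier is $\omega^{2\epsilon}\neq 1$. Now apply Lemma \ref{circuits}.
\end{proof}

The group in Theorem \ref{index} is assembled from these actions in the manner of B.~H.~Neumann's groups \cite{N}.

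\begin{proof}[Proof of Theorem \ref{index}]
Let $\tau$ be the automorphism of $F$ which fixes $b$ and inverts $t$. Set $\widetilde{F}:=F\rtimes\langle\tau\rangle$ and $\widetilde{W}:=W_3\rtimes\langle\tau\rangle$, and let $B$ be the base group of $W_3$. Then $B$ is an elementary abelian normal $3$-subgroup of $\widetilde{W}$, with infinite dihedral quotient. So $\widetilde{W}$ is FIG by Proposition \ref{positive}. It is also residually finite, as we see by reducing the indices of the $b_i$ and the exponent of $t$ modulo large integers.

Let $\mathcal{M}:=\{j! : j\geq 2\}$. For $m\in\mathcal{M}$, define
$$(\tau*u)(x):=u(m-x)+1\qquad(u\in V_m).$$
This permutation is an involution which inverts $t$. It commutes with $b$, because $x\mapsto m-x$ interchanges $0$ and $m$, while conjugation by $z\mapsto z+1$ interchanges $\sigma$ and $\rho$. So $\widetilde{F}$ acts on $V_m$ by affine maps, and the linear action factors through $\widetilde{W}$. Looking at coordinate $m/2$, we see that $\tau$ has no fixed point on $V_m$.

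Let $\Gamma$ be the image of $\widetilde{F}$ in $\widetilde{W}\times\prod_{m\in\mathcal{M}}\Sym(V_m)$, and let $A$ be the kernel of $\Gamma\rightarrow\widetilde{W}$. Then $A$ acts by translations on each $V_m$, so $\Gamma$ is soluble. It is clearly residually finite. The image of $F$ has index $2$ in $\Gamma$, and it is not FIG by parts (i) and (iii) of Lemma \ref{explicit}.

It remains to show that $\Gamma$ is FIG. Each element of $A$ is the image of a word in the $b_i$ whose exponent sums are all divisible by $3$. By Lemma \ref{explicit}(ii), it acts trivially on all but finitely many of the $V_m$. So $A$ is a $\widetilde{W}$-submodule of $\bigoplus_{m\in\mathcal{M}}V_m$. The $V_m$ are irreducible and have different orders, so every submodule of this direct sum is a sum of some of them. By Lemma \ref{explicit}(i), $A$ is the whole sum.

Let $S$ be a finite subset of $\Gamma$ whose image invariably generates $\widetilde{W}$. Suppose that a proper subgroup $L$ of $\Gamma$ contains a conjugate of each element of $S\cup\{\tau\}$. Then $LA=\Gamma$, so $L\cap A$ is a proper submodule of $A$. Hence $L\cap A$ acts trivially on $V_m$ for some $m\in\mathcal{M}$. It follows that the preimage of $B$ in $L$ induces a $3$-group on $V_m$. This preimage is normal in $L$, and its linear action is non-trivial. Since $L$ maps onto $\widetilde{W}$, Lemma \ref{transitive}(ii) shows that $L$ fixes a point of $V_m$. But $L$ contains a conjugate of $\tau$, which fixes no point of $V_m$. This contradiction shows that $S\cup\{\tau\}$ invariably generates $\Gamma$.
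\end{proof}

\end{document}
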